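\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[$L^p$ estimates for the Stokes system up to contact]{Optimal $L^p$ estimates for the Stokes system with a rigid body approaching the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Strong solutions for a viscous fluid around rigid bodies are built on the $L^p$ theory of the Stokes system, whose constants depend on the distance $\eps$ between the bodies and the wall. We determine this dependence for a nondegenerate gap, for all $1<p<\infty$ and all dimensions $n\ge3$. Matching upper and lower bounds are proved for the constants in the stationary $W^{2,p}$ estimate, the resolvent estimate and the maximal regularity estimate, and for the norm of the Helmholtz projection. The critical exponents are given by two weighted eigenvalue problems on $\mathbb S^{n-2}$. For two balls in $\R^3$, or a ball near a flat wall, maximal regularity holds uniformly up to and including contact if and only if $4-2\sqrt2<p<(8+2\sqrt{10})/3$.
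\end{abstract}

\maketitle

\section{Introduction and main results}

In suspensions, packed beds and bearings, a viscous fluid has to pass through very thin gaps between solid surfaces. The pressure gradient in such a gap can be much larger than the force that drives the flow. The basic linear estimates of fluid mechanics may therefore deteriorate as the gap closes, and one would like to know when this happens and how fast.

In a fixed smooth bounded domain, four such estimates hold for every $1<p<\infty$: the $W^{2,p}$ estimate of Cattabriga \cite{Cat}, the boundedness of the Helmholtz projection \cite{FM}, the resolvent estimate \cite{Giga81}, and the maximal regularity estimate of Solonnikov \cite{Sol,GS}. They underlie the theory of strong solutions for rigid bodies in a fluid, which is developed as long as the bodies stay apart; see \cite{GGH} and the discussion in \cite{GVH}. Much work has gone into lowering the smoothness of the boundary, see \cite{FMM,Shen12,KW,Shen26} for Lipschitz domains and \cite{Liang} for $C^1$ domains. These results do not give uniform bounds as a gap closes, because the Lipschitz character degenerates and the limit domain has a cusp.

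A second line of research concerns pointwise estimates in the gap. An iteration of local energies was introduced for elliptic systems in narrow regions in \cite{LLBY,BLL}; see \cite[Appendix]{LZ} for an inclusion near the outer boundary. For Stokes flow, the stress and its derivatives between close rigid particles are estimated in \cite{AKKY,LX,DLTZ}, and the lubrication approximation is justified in \cite{HK}. These works treat stationary flows driven from the boundary. For the scalar Neumann problem, the singularity between two touching balls was studied in \cite{NT}. Dong, Li and Yang \cite{DLY1,DLY2} found the optimal gradient exponent between strictly convex insulators and expressed it through an eigenvalue problem on $\mathbb S^{n-2}$.

To our knowledge, the sharp dependence on the gap of the four $L^p$ estimates has remained open. We settle this question for nondegenerate gaps in dimensions $n\ge3$. Two features distinguish it from the pointwise problems. First, the force is an arbitrary $L^p$ field and may act on all scales of the gap at once. Second, at a given frequency the permeability of a gap of thickness $h$ is proportional to $h^3$ near the contact point and to $h$ farther out. Each of the two regimes produces its own critical exponent.

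We now fix the geometry. Let $D\subset\R^n$, $n\ge3$, and $D_1^*\subset D$ be smooth bounded domains with $\partial D_1^*\cap\partial D=\{0\}$. Write $x=(x',x_n)$, and let $B'_t(z')$ denote balls in $\R^{n-1}$. Suppose that near the origin $D$ and $D_1^*$ lie above the graphs $x_n=g_0(x')$ and $x_n=g_1(x')$, respectively, where
\begin{enumerate}
\item[(H1)] $g_0(0')=g_1(0')=0$ and $\nabla g_0(0')=\nabla g_1(0')=0$;
\item[(H2)] $g_1(x')-g_0(x')=H(x')+O(|x'|^3)$ for a positive definite quadratic form $H$.
\end{enumerate}
For small $\eps\ge0$, the body and the fluid occupy
$$D_1:=D_1^*+(0',\eps),\qquad \Omega:=D\setminus\overline{D_1}.$$
This includes the case of two close bodies, since $D$ may be a container with the second body removed. The touching case $\eps=0$ is allowed throughout.

Fix $\theta\in(\pi/2,\pi)$ and let $\Sigma:=\{\lambda\in\mathbb C:|\arg\lambda|\le\theta\}\cup\{0\}$. For $\lambda\in\Sigma$ consider
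\begin{equation}\label{res}
\lambda u-\Delta u+\nabla q=f,\quad \dv u=0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega.
\end{equation}
Let $V$ and $L^2_\sigma$ be the closures of the solenoidal fields of class $C_c^\infty(\Omega)$ in $H^1$ and in $L^2$. Let $\PP$ be the orthogonal projection of $L^2$ onto $L^2_\sigma$. For $f\in L^2(\Omega)$, problem \eqref{res} has a unique weak solution $u=S_\lambda f\in V$, and $\nabla q$ is uniquely determined. For $f\in C_c^\infty(\Omega\times(0,\infty))$ we also consider the finite energy solution of
\begin{equation}\label{evol}
\partial_tu-\Delta u+\nabla q=f\quad\text{in }\Omega\times(0,\infty),\qquad u(t)\in V,\quad u(0)=0.
\end{equation}

For $\kappa=1,3$, let $\Lambda_\kappa$ be the first nonzero eigenvalue of
\begin{equation}\label{eig}
-\dv_{\mathbb S}\big(H^\kappa\nabla_{\mathbb S}Y\big)=\Lambda H^\kappa Y\quad\text{on }\mathbb S^{n-2},
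\end{equation}
and define $\alpha_\kappa>0$ and $p_\kappa$ by
$$\alpha_\kappa(\alpha_\kappa+n-3+2\kappa)=\Lambda_\kappa,\qquad p_\kappa:=\frac{n+1}{1-\alpha_\kappa}.$$
The number $\alpha_1$ is the exponent of \cite{DLY2}. The coordinate functions $\xi_i$ on $\mathbb S^{n-2}$ have zero weighted mean, $\sum\xi_i^2=1$ and $\sum|\nabla_{\mathbb S}\xi_i|^2=n-2$. Hence $\Lambda_\kappa\le n-2$, so that $0<\alpha_\kappa<1$ and $n+1<p_\kappa<\infty$. With $p'=p/(p-1)$, put
$$
\rho_\kappa(p;\eps):=
\begin{cases}
1,&p<p_\kappa,\\
|\ln\eps|,&p=p_\kappa,\\
\eps^{-\frac{n+1}{2}\left(\frac1{p_\kappa}-\frac1p\right)},&p>p_\kappa,
\end{cases}
$$
and
$$\rho(p;\eps):=\rho_3(p;\eps)+\rho_1(p;\eps)+\rho_1(p';\eps).$$
For $\eps=0$ and $p\ge p_\kappa$ we set $\rho_\kappa=\infty$.

The letters $C$ and $c$ stand for positive constants determined by $n$, $\theta$, $D$, $D_1^*$ and the integrability exponents. They are independent of $\eps$, $\lambda$ and $f$, and we call them universal. We write $X\asymp Y$ if $cY\le X\le CY$, and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$.

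\begin{theorem}\label{upper}
Let $n\ge3$, assume {\rm(H1)--(H2)}, and let $1<p,s<\infty$. For all sufficiently small $\eps\ge0$ the following estimates hold, with $f\in L^2(\Omega)\cap L^p(\Omega)$ in $(a)$--$(c)$.

$(a)$ The solution of \eqref{res} with $\lambda=0$ satisfies
$$\|\nabla^2u\|_p+\|\nabla q\|_p\le C\rho_3(p;\eps)\|f\|_p.$$

$(b)$ The Helmholtz projection satisfies
$$\|\PP f\|_p\le C\big(\rho_1(p;\eps)+\rho_1(p';\eps)\big)\|f\|_p.$$

$(c)$ For every $\lambda\in\Sigma$, the solution of \eqref{res} satisfies
$$|\lambda|\,\|u\|_p+\|\nabla^2u\|_p+\|\nabla q\|_p\le C\rho(p;\eps)\|f\|_p.$$

$(d)$ The solution of \eqref{evol} satisfies
$$\|(\partial_tu,\nabla^2u,\nabla q)\|_{L^s(0,\infty;L^p(\Omega))}\le C\rho(p;\eps)\|f\|_{L^s(0,\infty;L^p(\Omega))}.$$
\end{theorem}

All of these rates are attained, for every admissible geometry and without symmetry assumptions.

\begin{theorem}\label{lower}
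Under the assumptions of Theorem \ref{upper}, the best constant in $(a)$ is at least $c\rho_3(p;\eps)$, the best constant in $(b)$ is at least $c(\rho_1(p;\eps)+\rho_1(p';\eps))$, and the best constants in $(c)$ and $(d)$ are at least $c\rho(p;\eps)$. In particular, for $\eps=0$ each estimate fails whenever the corresponding rate is infinite.
\end{theorem}

The two theorems together give the exact ranges of uniform validity.

\begin{corollary}\label{range}
The following estimates hold with a constant independent of $\eps$, or equivalently hold at $\eps=0$, precisely in the indicated ranges:
$$(a)\ \ 1<p<p_3;\qquad (b)\ \ p_1'<p<p_1;\qquad (c),(d)\ \ p_1'<p<\min\{p_1,p_3\}.$$
\end{corollary}

\begin{remark}
For two balls in $\R^3$, or a ball near a flat wall, $H$ is a multiple of $|x'|^2$. Then $\Lambda_1=\Lambda_3=1$, $\alpha_1=\sqrt2-1$ and $\alpha_3=\sqrt{10}-3$, so that
$$p_1'=4-2\sqrt2\approx1.17,\qquad p_3=\frac{8+2\sqrt{10}}3\approx4.77,\qquad p_1=4+2\sqrt2\approx6.83.$$
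The power $\sqrt{10}-3$ is familiar from the lubrication theory of a sphere near a wall \cite{OS}.
\end{remark}

\begin{remark}
All four estimates are uniform for $\frac{n+1}{n}\le p\le n+1$, whatever $H$ is. No larger interval has this property. Indeed, let $H=x_1^2+\delta(x_2^2+\dots+x_{n-1}^2)$. The odd test function $\xi_1/\sqrt{\xi_1^2+\delta}$ in \eqref{eig} gives $\Lambda_\kappa=O(\sqrt\delta)$, so $p_\kappa\to n+1$ as $\delta\to0$.
\end{remark}

\begin{remark}
We use $n\ge3$ through the Poincar\'e inequality on annuli in $\R^{n-1}$. In the plane a net flux can cross the gap, and that case is not treated here.
\end{remark}

In Section 2 we split $\Omega$ into dyadic layers and derive an exact Reynolds equation for an averaged pressure. Section 3 estimates the solution on one layer and then across layers. Theorem \ref{upper} is proved in Section 4 and Theorem \ref{lower} in Section 5. The appendix contains the proof of a local resolvent estimate.

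\section{Preliminary}

\subsection{Families of solutions}
Maximal regularity requires square function estimates. We therefore let $(\lambda,f,u,q)$ stand for a finite family $(\lambda_l,f_l,u_l,q_l)$ of solutions of \eqref{res}, with $\lambda_l\in\Sigma$ and $f_l\in L^2\cap L^p$. Products, quotients and pointwise inequalities are understood for each $l$ separately. For a family $v=(v_l)$ we set
$$\|v\|_{L^p(E)}:=\Big\|\Big(\sum_l|v_l|^2\Big)^{1/2}\Big\|_{L^p(E)},\qquad [v]_{p,E}:=|E|^{-1/p}\|v\|_{L^p(E)}.$$
Universal constants do not depend on the family.

By the Khintchine--Kahane inequalities, $\|v\|_{L^p(E)}$ is comparable to the average of $\|\sum\pm v_l\|_{L^p(E)}$ over all signs. So linear inequalities that do not involve $\lambda$, such as those of Sobolev, Ne\v cas and Calder\'on--Zygmund, extend to families.

We use the following known result. Let $U$ be a fixed smooth bounded domain and $1<p<\infty$. For every family of solenoidal fields $w_l\in W^{2,p}(U)\cap W_0^{1,p}(U)$, functions $\phi_l\in W^{1,p}(U)$ and numbers $\mu_l\in\Sigma$,
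\begin{equation}\label{fixed}
\big\|\big((1+|\mu|)w,\nabla^2w,\nabla\phi\big)\big\|_{L^p(U)}\le C(U,p,\theta)\|\mu w-\Delta w+\nabla\phi\|_{L^p(U)}.
\end{equation}
This is Cattabriga's estimate combined with the $\mathcal R$-sectoriality of angle zero of the Stokes operator in $U$. The latter follows from the bounds on its imaginary powers \cite{Giga85,GS} and the Cl\'ement--Pr\"uss theorem \cite[Section 4]{DHP}; see also \cite{NS}.

\subsection{Dyadic split}
Fix a small universal $R\le1/32$. For $|x'|<R$, the thickness of the gap satisfies
$$h(x'):=\eps+g_1(x')-g_0(x')\asymp\eps+|x'|^2,\qquad\text{and}\qquad|\nabla g_0|+|\nabla g_1|\le C|x'|.$$
Let
$$\Omega_t(z'):=\{x:\ x'\in B_t'(z'),\ g_0(x')<x_n<\eps+g_1(x')\},\qquad\Omega_t:=\Omega_t(0').$$
We regard $h$ as a function on $\Omega$ by setting $h=1$ outside $\Omega_R$.

Let $r_j:=2^{-j}R$. Define $J$ by $r_J\le\sqrt\eps<r_{J-1}$, with $J=\infty$ if $\eps=0$. The layers are
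$$A_0:=\Omega\setminus\Omega_{r_1},\qquad A_j:=\Omega_{r_j}\setminus\Omega_{r_{j+1}}\ \ (1\le j<J),\qquad A_J:=\Omega_{r_J}\ \ (J<\infty).$$
Put $A_j^*:=\bigcup_{|i-j|\le1}A_i$, and for $j\ge1$ let $A_j'$ be the projection of $A_j$ to $\R^{n-1}$. Then $|A_j|\asymp r_j^{n+1}$, and $h\asymp r_j^2$ on $A_j^*$. The quantity to be estimated is
$$N:=M|u|+|\nabla^2u|+|\nabla q|,\qquad\text{where }M:=|\lambda|+h^{-2}.$$
On $A_j^*$ we have $M\asymp M_j:=|\lambda|+r_j^{-4}$. By classical local regularity \cite[Chapter IV]{Galdi}, $N\in L^2(A_j)\cap L^p(A_j)$ for each $j$.

\begin{lemma}\label{local}
Let $1<p<\infty$, and let $c_0>0$ be a sufficiently small universal constant. For $z\in\Omega$ and $t=c_0h(z)$,
$$[N]_{p,\Omega\cap B_{t/16}(z)}\le C\big([f]_{p,\Omega\cap B_t(z)}+[Mu]_{1,\Omega\cap B_t(z)}\big).$$
\end{lemma}

The proof is in the appendix. We take $c_0$ so small that $c_0h\le r_j^2$ on $A_j^*$, and that $\Omega\cap B_t(z)\subset A_j^*$ for $z\in A_j$. A covering with bounded overlap gives
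\begin{equation}\label{layer}
\|N\|_{L^p(A_j)}\le C\big(\|f\|_{L^p(A_j^*)}+\|Mu\|_{L^p(A_j^*)}\big),\qquad 1<p<\infty.
\end{equation}

Two elementary facts enter all energy estimates below. We have $|\lambda X+Y|\ge c(|\lambda|X+Y)$ for $X,Y\ge0$, and $\int h^{-2}|u|^2dx_n\le\int|\partial_nu|^2dx_n$ on vertical segments of the gap. Testing \eqref{res} with $\bar u$, and using also the Poincar\'e inequality in $D$, we get $\int_\Omega M|u|^2\le C\int_\Omega|f|^2/M$. By \eqref{layer} it follows that
\begin{equation}\label{energy}
\int_\Omega\frac{N^2}{M}\le C\int_\Omega\frac{|f|^2}{M}.
\end{equation}

\subsection{A Reynolds equation with a spectral parameter}
In $\Omega_R$, let $\psi$ be the classical profile of oscillating channel flow,
$$\lambda\psi-\partial_n^2\psi=1,\qquad\psi=0\ \text{ on both walls},$$
and let $K(x'):=\int\psi\,dx_n$. With $\mu=\lambda h^2$ and $y=(x_n-g_0)/h$,
$$\psi=\frac{h^2}{\mu}\Big(1-\frac{\cosh(\sqrt\mu\,(y-\frac12))}{\cosh(\sqrt\mu/2)}\Big),\qquad K=\frac{h^3}{\mu}\Big(1-\frac{2}{\sqrt\mu}\tanh\frac{\sqrt\mu}2\Big),$$
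extended by continuity to $\mu=0$. Since $\operatorname{Re}\sqrt\mu\ge c|\mu|^{1/2}$, we have $|\psi|\le C/M$, $|\partial_n\psi|\le CM^{-1/2}$, and
\begin{equation}\label{Kasy}
K=\frac{h^3}{12}\big(1+O(|\mu|)\big),\qquad K=\frac h\lambda\big(1+O(|\mu|^{-1/2})\big)\quad(\lambda\ne0).
\end{equation}
Also $\bar K=\int(\lambda|\psi|^2+|\partial_n\psi|^2)dx_n$ never vanishes.

For $i<n$, the function $\partial_i\psi$ solves $(\lambda-\partial_n^2)\partial_i\psi=0$. Its values on the walls are $-\partial_ig_0\,\partial_n\psi$ and $-\partial_ig_1\,\partial_n\psi$. The solution of this equation with end values $0$ and $1$ is $\sinh(\sqrt\mu\,y)/\sinh\sqrt\mu$, whose $L^1(dx_n)$ norm is at most $CM^{-1/2}$. Altogether,
\begin{equation}\label{psi}
|K|\asymp\frac hM,\qquad|\psi|\le\frac CM,\qquad|\nabla K|\le\int|\nabla_{x'}\psi|\,dx_n\le\frac{C|x'|}{M}.
\end{equation}

Write $\av{v}(x'):=h^{-1}\int|v|\,dx_n$. We define the averaged pressure by
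$$P(x'):=\frac1K\int\psi\,\sigma\,dx_n,\qquad\text{where }\sigma:=q+\partial_nu_n.$$

\begin{lemma}\label{reynolds}
Almost everywhere in $\Omega_R$,
\begin{equation}\label{point}
|\nabla u|+|q-P|\le Ch\av N,\qquad|\nabla P|\le C\av N.
\end{equation}
Moreover, there is a field $G(x')$ with $|G|\le C(\av f+|x'|\av N)$ such that
\begin{equation}\label{rey}
\int_{B'_R}K(\nabla P-G)\cdot\nabla\varphi\,dx'=0
\end{equation}
for all $\varphi\in C_c^\infty(B'_R)$. If $\eps=0$, we require $\varphi$ to be constant near $0'$.
\end{lemma}

\begin{proof}
The vertical mean of $\partial_nu$ is zero, and $\partial_iu=-\partial_ig_0\,\partial_nu$ on the lower wall for $i<n$. Integration in $x_n$ gives $|\nabla u|\le Ch\av N$. Since $\int|\psi|dx_n\le C|K|$, we also have
$$|\sigma-P|\le C\int|\partial_n\sigma|\,dx_n\le Ch\av N.$$
This proves the first part of \eqref{point}. As $\psi$ vanishes on the walls,
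\begin{equation}\label{dP}
K\partial_iP=\int\psi\,\partial_i\sigma\,dx_n+\int\partial_i\psi\,(\sigma-P)\,dx_n,
\end{equation}
and the second part follows from \eqref{psi}.

For $i,k<n$ put $a_{ki}:=\partial_ku_i-\partial_iu_k$. Because $\dv u=0$, the $i$-th equation of \eqref{res} reads
$$\lambda u_i-\partial_n^2u_i=f_i-\partial_i\sigma+\sum_{k<n}\partial_ka_{ki}.$$
Multiply by $\psi$ and integrate in $x_n$. The left side becomes $\int u_i\,dx_n$. By \eqref{dP},
\begin{equation}\label{flux}
K(\partial_iP-G_i)=\sum_{k<n}\partial_k\int\psi\,a_{ki}\,dx_n-\int u_i\,dx_n,
\end{equation}
where
$$KG_i:=\int\Big(\psi f_i+\partial_i\psi\,(\sigma-P)-\sum_{k<n}\partial_k\psi\,a_{ki}\Big)dx_n.$$
The bound for $G$ follows from \eqref{psi} and the bounds for $\nabla u$ and $\sigma-P$. Now multiply \eqref{flux} by $\partial_i\varphi$, sum and integrate. The first term on the right gives zero because $a_{ki}$ is antisymmetric. The second gives $-\int_{\Omega_R}u\cdot\nabla\varphi$, which is zero because $u\in V$.
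\end{proof}

\section{Estimates in the narrow region}

\subsection{Estimates on one layer}
The next inequality is the form taken here by the energy iteration of \cite{LLBY,BLL}. Subtracting $P$ from the pressure makes it local on the scale of the thickness.

\begin{lemma}\label{iter}
Let $j\ge2$, $\delta=r_j^2$, $0<t\le t^*-2\delta$ and $\Omega_{t^*}(y')\subset A_j^*$. With $\Phi:=|f|+|\nabla P|$,
\begin{equation}\label{it}
\|N\|^2_{L^2(\Omega_t(y'))}\le C\Big(\frac{\delta}{t^*-t}\Big)^2\|N\|^2_{L^2(\Omega_{t^*}(y'))}+C\|\Phi\|^2_{L^2(\Omega_{t^*}(y'))}.
\end{equation}
In particular,
\begin{equation}\label{NP}
\|N\|_{L^2(A_j)}\le C\|\Phi\|_{L^2(A_j^*)}+Cr_j\|N\|_{L^2(A_j^*)}.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to consider one solution. Take a cutoff $\zeta\in C_c^\infty(B'_{t^*}(y'))$ with $\zeta=1$ on $B'_{(t+t^*)/2}(y')$ and $|\nabla\zeta|\le C/(t^*-t)$. Test
$$\lambda u-\Delta u+\nabla(q-P)=f-\nabla P$$
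with $\zeta^2\bar u$. By \eqref{point},
$$\int\zeta^2M|u|^2\le C\int\zeta|u|\big(\zeta\Phi+|\nabla\zeta|\,h\av N\big).$$
Here $M\asymp M_j$ and $h\asymp\delta$. So $\|\zeta Mu\|_2^2$ is bounded by the right side of \eqref{it}. Lemma \ref{local} and a covering of $\Omega_t(y')$ give \eqref{it}. For \eqref{NP}, take $t=r_j/16$ and $t^*=r_j/8$, and cover $A_j'$ by a bounded number of balls $B_t'(y')$ with $y'\in A_j'$.
\end{proof}

\begin{prop}\label{RH}
For $2\le p<\infty$ and every $j$,
$$[N]_{p,A_j}\le C\big([f]_{p,A_j^*}+[N]_{2,A_j^*}\big).$$
\end{prop}

\begin{proof}
For $j$ below any fixed universal bound this follows from Lemma \ref{local}. So let $j$ be large. Fix $z'\in A_j'$ and set $\ell=r_j/8$, $\delta=r_j^2$. Then $\Omega_\ell(z')\subset A_j^*$. We abbreviate $[\,\cdot\,]_{p,\Omega_t(z')}$ to $[\,\cdot\,]_{p,t}$, and consider only radii $4^{-n-1}\ell\le t\le\ell$. By Lemma \ref{local},
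\begin{equation}\label{cell}
[N]_{p,\Omega_\delta(y')}\le C\big([f]_{p,\Omega_{2\delta}(y')}+[N]_{2,\Omega_{2\delta}(y')}\big),\qquad y'\in B'_{\ell/2}(z').
\end{equation}

{\bf Step 1.} We show that
\begin{equation}\label{s1}
[N]_{p,t/2}\le C\big([\Phi]_{p,t}+[N]_{2,t}\big).
\end{equation}
Let $y'\in B'_{t/2}(z')$ and $t_i=(2+iL)\delta$. Choose a universal $L\ge2$ such that the first coefficient in \eqref{it} is at most $1/2$ for the radii $t_i,t_{i+1}$. Let $i_0\asymp1/r_j$ be the last index with $t_{i_0}\le t/2$. Iterating \eqref{it} gives
$$[N]^2_{2,\Omega_{2\delta}(y')}\le C2^{-i_0}i_0^{n-1}[N]^2_{2,t}+C\sum_{i=1}^{i_0}2^{-i}i^{n-1}[\Phi]^2_{2,\Omega_{t_i}(y')}.$$
By \eqref{cell} and H\"older's inequality,
$$[N]_{p,\Omega_\delta(y')}\le C[N]_{2,t}+C\sum_{i=1}^{i_0}2^{-i/4}[\Phi]_{p,\Omega_{t_i}(y')}.$$
Take the $L^p$ mean over $y'\in B'_{t/2}(z')$. Minkowski's inequality and Fubini's theorem give \eqref{s1}.

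{\bf Step 2.} By \eqref{rey} and \eqref{psi}, in $B_\ell'(z')$ we have
$$\Delta P=\dv G-\frac{\nabla K}K\cdot(\nabla P-G),\qquad\Big|\frac{\nabla K}{K}\Big|\le\frac C\ell.$$
Interior $L^p$ estimates for the Laplacian, with finitely many applications of the Sobolev inequality to the lower order term, give
$$[\nabla P]_{p,t/2}\le C\big([\nabla P]_{2,t}+[G]_{p,t}\big).$$
Combining this with \eqref{s1} and Lemma \ref{reynolds}, we obtain
\begin{equation}\label{s2}
[N]_{p,t/4}\le C\big([f]_{p,t}+[N]_{2,t}\big)+Cr_j[N]_{p,t},\qquad 4^{-n}\ell\le t\le\ell.
\end{equation}

{\bf Step 3.} Since $\ell/\delta\asymp1/r_j$, estimate \eqref{cell} alone gives
$$[N]_{p,\ell/2}\le C[f]_{p,\ell}+Cr_j^{-(n-1)/2}[N]_{2,\ell}.$$
Apply \eqref{s2} for $t=4^{-i}\ell/2$, $0\le i<n$. The term $[N]_{p,\ell/2}$ then appears with the factor $Cr_j^n$, and hence
$$[N]_{p,4^{-n}\ell/2}\le C\big([f]_{p,\ell}+[N]_{2,\ell}\big).$$
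A bounded number of the smaller sets cover $A_j$.
\end{proof}

\subsection{Estimates across layers}
In this subsection we consider a single solution. Let $m=m(\lambda)$ be the largest integer with $0\le m\le J$ and $|\lambda|r_m^4\ge1$, and let $m=0$ if there is none. This index separates the two regimes in \eqref{Kasy}, and
\begin{equation}\label{Mj}
M_j\asymp16^{(j-m)_+}M_0.
\end{equation}
For $j\ge1$ set
$$E_j^2:=\int_{\Omega_{r_j}}\frac{N^2}M,\qquad I_j^2:=\int_{A_j}\frac{N^2}M.$$
These numbers are finite by \eqref{energy}. We need their decay with no loss in the exponent.

\begin{lemma}\label{decay}
Let $1\le a<b\le J$ be integers, and let $f=0$ in $\Omega_{r_a}$. Suppose that either $b\le m$ and $\kappa=1$, or $a\ge m$ and $\kappa=3$. Then
$$E_b\le C2^{-\beta(b-a)}E_a,\qquad\text{where }\beta:=\alpha_\kappa+\kappa+\frac{n-3}2.$$
\end{lemma}

\begin{proof}
We may assume $b\ge a+4$.

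{\bf Step 1.} Decay with a small exponent. Let $a\le j\le J-2$. Take a cutoff $\zeta(x')$ equal to $1$ on $B'_{r_{j+1}}$, supported in $B'_{r_j}$, with $|\nabla\zeta|\le C/r_j$. Let $q_j$ be the mean of $P$ over the annulus $A_j'$. Test \eqref{res} with $\zeta\bar u$. This is also legitimate for $\eps=0$, since $u$ is a limit of solenoidal test fields. We get
$$\int_{\Omega_{r_{j+1}}}M|u|^2\le\frac C{r_j}\int_{A_j}|u|\big(|\nabla u|+|q-P|+|P-q_j|\big)\le CI_j^2,$$
by \eqref{point} and the Poincar\'e inequality on $A_j'$. With \eqref{layer} this gives
\begin{equation}\label{cacc}
E_{j+2}\le CI_j.
\end{equation}
Since $I_j^2\le E_j^2-E_{j+2}^2$, there is a universal $\beta_0>0$ such that
\begin{equation}\label{crude}
E_i\le C2^{-\beta_0(i-j)}E_j,\qquad a\le j\le i\le J.
\end{equation}

{\bf Step 2.} The model equation. Let $w:=H^\kappa$. Suppose that $\dv(w\nabla v)=0$ in $B'_t\setminus\{0'\}$ and $\int_{B_t'}w|\nabla v|^2<\infty$. Then
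\begin{equation}\label{model}
\int_{B'_{t/2}}w|\nabla v|^2\le4^{-\beta}\int_{B'_t}w|\nabla v|^2.
\end{equation}
To see this, expand $v$ in the eigenfunctions of \eqref{eig}, as in \cite[Section 2]{DLY2}. The coefficient belonging to an eigenvalue $\Lambda$ is a combination of the two powers $|x'|^\alpha$ with $\alpha(\alpha+n-3+2\kappa)=\Lambda$. Finite energy excludes the negative root. The modes are orthogonal in energy on each ball. A nonconstant mode has $\alpha\ge\alpha_\kappa$, and its energy in $B'_t$ is a multiple of $t^{2\alpha+2\kappa+n-3}$. This proves \eqref{model}.

{\bf Step 3.} Comparison with the model. Put $c_*=1/\lambda$ if $\kappa=1$, and $c_*=1/12$ if $\kappa=3$. Let
$$\omega_i:=2^{-(i-a)}+2^{-(b-i)},\qquad\eta_j:=\sum_{i=j}^{b-1}2^{-\beta_0(i-j)}\omega_i,\qquad\text{so that }\sum_{j=a}^{b-1}\eta_j\le C.$$
On $A_i'$ with $a\le i<b$ we have $h=H(1+O(r_i+\eps/r_i^2))$. Thus \eqref{Kasy}, \eqref{psi} and the definition of $m$ give
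\begin{equation}\label{close}
|c_*|w\asymp\frac hM,\qquad|K-c_*w|\le C\omega_i|c_*|w,\qquad|G|\le C\omega_i\av N\qquad\text{on }A_i'.
\end{equation}

Let $\chi(x')$ be a smooth cutoff equal to $0$ on $B'_{r_b}$ and to $1$ outside $B'_{r_{b-1}}$, with $|\nabla\chi|\le C/r_b$. For a function $\varphi$ with mean $\varphi_0$ over $A'_{b-1}$, put $\tilde\varphi:=\varphi_0+\chi(\varphi-\varphi_0)$. By the Poincar\'e inequality,
$$\|\nabla\tilde\varphi\|_{L^2(A'_{b-1})}\le C\|\nabla\varphi\|_{L^2(A'_{b-1})}.$$
For $a\le j<b$, let $\|\cdot\|_{(j)}$ be the norm of $L^2(B'_{r_j},|c_*|w\,dx')$, and set $e_j:=\|\nabla\tilde P\|_{(j)}$. By \eqref{point} and \eqref{close}, $e_j\le CE_j$.

Let $\varphi\in C_c^\infty(B'_{r_j})$. Using \eqref{rey} with $\tilde\varphi$, we write
$$\int c_*w\nabla\tilde P\cdot\nabla\varphi=\sum_{i=j}^{b-1}\int_{A_i'}\Big(c_*w\nabla\tilde P\cdot\nabla\varphi-K(\nabla P-G)\cdot\nabla\tilde\varphi\Big).$$
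On $A_i'$ with $i<b-1$ we have $\tilde P=P$ and $\tilde\varphi=\varphi$. So the $i$-th term is bounded by $C\omega_iI_i\|\nabla\varphi\|_{(j)}$, in view of \eqref{close}. The same bound holds for $i=b-1$, because $\omega_{b-1}\ge1/2$. By \eqref{crude},
$$\Big|\int c_*w\nabla\tilde P\cdot\nabla\varphi\Big|\le C\eta_jE_j\|\nabla\varphi\|_{(j)}.$$
Hence the orthogonal projection of $\nabla\tilde P$ onto the closure of these gradients $\nabla\varphi$ has norm at most $C\eta_jE_j$. The remaining part is the gradient of a function $v$ as in Step 2, with $\|\nabla v\|_{(j)}\le e_j$. Now \eqref{model} yields
\begin{equation}\label{rec1}
e_{j+1}\le2^{-\beta}e_j+C\eta_jE_j,\qquad a\le j\le b-2.
\end{equation}

{\bf Step 4.} Conclusion. If $a\le j\le b-4$, then $\tilde P=P$ on $A_{j+1}^*$. By \eqref{cacc}, \eqref{NP} and $r_j\le\eta_j$,
\begin{equation}\label{rec2}
E_{j+3}\le CI_{j+1}\le Ce_j+C\eta_jE_j.
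\end{equation}
Let $y_j:=2^{\beta(j-a)}E_j$. Iterating \eqref{rec1} and inserting the result in \eqref{rec2}, we find
$$y_{j+3}\le Cy_a+C\sum_{i=a}^j\eta_iy_i,\qquad a\le j\le b-4.$$
Also $y_{j+1}\le2^\beta y_j$ for every $j$. Since $\sum\eta_i\le C$, the discrete Gronwall inequality gives $y_b\le Cy_a$.
\end{proof}

The resulting growth of $N$ towards the contact point is described by
$$\gamma_j=\gamma_j(\lambda):=2^{(1-\alpha_1)\min\{j,m\}+(1-\alpha_3)(j-m)_+}.$$

\begin{prop}\label{L2}
If $f$ vanishes outside $A_k$, then
$$[N]_{2,A_j}\le C\frac{\gamma_j}{\gamma_k}[f]_{2,A_k}\qquad\text{for }j\ge k.$$
\end{prop}

\begin{proof}
For $j\le k+1$ this follows from \eqref{energy}, so let $j>k+1$. In both cases of Lemma \ref{decay}, \eqref{Mj} shows that
$$2^{-\beta(b-a)}\asymp\frac{\gamma_b\,(|A_b|/M_b)^{1/2}}{\gamma_a\,(|A_a|/M_a)^{1/2}}.$$
Apply the lemma between $k+1$ and $j$, in two steps if $k+1<m<j$. It remains to note that $(|A_j|/M_j)^{1/2}[N]_{2,A_j}\le CE_j$, and that $E_{k+1}\le C(|A_k|/M_k)^{1/2}[f]_{2,A_k}$ by \eqref{energy}.
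\end{proof}

\section{Proof of Theorem \ref{upper}}

\subsection{Interaction of two layers}
We return to families. Define a symmetric matrix, depending on $\lambda$, by
$$\mathcal G_{jk}=\mathcal G_{kj}:=\frac{\gamma_j}{M_j\gamma_k|A_k|}\qquad\text{for }j\ge k.$$
Its entries change by at most a universal factor when an index changes by one.

\begin{prop}\label{kernel}
Let $1<p<\infty$. If every member of the family $f$ vanishes outside $A_k$, then for all $j$,
\begin{equation}\label{ker}
\Big\|\frac{N}{M_j\mathcal G_{jk}}\Big\|_{L^p(A_j)}\le C|A_j|^{1/p}|A_k|^{1/p'}\|f\|_{L^p(A_k)}.
\end{equation}
\end{prop}

\begin{proof}
Estimate \eqref{ker} implies
\begin{equation}\label{keru}
\|\mathcal G_{jk}^{-1}S_\lambda f\|_{L^p(A_j)}\le C|A_j|^{1/p}|A_k|^{1/p'}\|f\|_{L^p(A_k)}.
\end{equation}
Conversely, if \eqref{keru} holds for all $j,k$, then so does \eqref{ker}. This follows from \eqref{layer} applied to the family $f/(M_j\mathcal G_{jk})$. The force term there is present only if $|j-k|\le1$, and then $M_j\mathcal G_{jk}|A_k|\asymp1$.

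The weak formulation gives $\int S_\lambda f\cdot\phi=\int f\cdot S_\lambda\phi$. By duality, \eqref{keru} for $(p,j,k)$ is therefore equivalent to \eqref{keru} for $(p',k,j)$.

For $p=2$ and $j\ge k$, \eqref{keru} follows from Proposition \ref{L2}. By duality it holds for $p=2$ and all $j,k$, and hence so does \eqref{ker}. Proposition \ref{RH}, applied to $f/(M_j\mathcal G_{jk})$, extends \eqref{ker} to $p\ge2$. A second use of duality gives \eqref{keru}, and thus \eqref{ker}, for $p\le2$.
\end{proof}

\subsection{Proof of $(a)$, $(b)$ and $(c)$}
Let $\nu_\kappa(p):=1-\alpha_\kappa-\frac{n+1}p$. Since $2^J\asymp\eps^{-1/2}$,
\begin{equation}\label{sum}
\sum_{i=0}^J2^{i\nu_\kappa(p)}\asymp\rho_\kappa(p;\eps).
\end{equation}
By \eqref{Mj},
$$\frac{\gamma_j}{M_j}\asymp M_0^{-1}\,2^{(1-\alpha_1)\min\{j,m\}-(3+\alpha_3)(j-m)_+}.$$
Put $\mathcal K_{jk}:=\mathcal G_{jk}|A_j|^{1/p}|A_k|^{1/p'}$. Uniformly in $\lambda\in\Sigma$, we obtain
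\begin{equation}\label{k1}
M_j\mathcal K_{jk}\le C\begin{cases}2^{(j-k)\max\{\nu_1(p),\nu_3(p)\}},&j\ge k,\\ 2^{(k-j)\nu_1(p')},&j\le k.\end{cases}
\end{equation}
Using $|\lambda|\le M_{\min\{j,k\}}$, we also obtain
\begin{equation}\label{k2}
|\lambda|\mathcal K_{jk}\le C\begin{cases}2^{(j-k)\nu_1(p)},&j\ge k,\\ 2^{(k-j)\nu_1(p')},&j\le k.\end{cases}
\end{equation}
For $\lambda=0$ we have $m=0$, and then
\begin{equation}\label{k3}
M_j\mathcal K_{jk}\le C\begin{cases}2^{(j-k)\nu_3(p)},&j\ge k,\\ 2^{-3(k-j)},&j\le k.\end{cases}
\end{equation}

Split $f=\sum_kf\mathbf 1_{A_k}$, apply \eqref{ker} to each piece, and sum by Young's inequality for sequences and \eqref{sum}. From \eqref{k3} we get $(a)$. From \eqref{k1} we get, for every family,
\begin{equation}\label{Rb}
\|N\|_{L^p(\Omega)}\le C\rho(p;\eps)\|f\|_{L^p(\Omega)},
\end{equation}
which contains $(c)$. From \eqref{k2} we get
$$\|\lambda S_\lambda f\|_p\le C\big(\rho_1(p;\eps)+\rho_1(p';\eps)\big)\|f\|_p.$$
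By the spectral theorem for the Stokes operator in $L^2_\sigma$,
\begin{equation}\label{limit}
\lambda S_\lambda f\to\PP f\quad\text{in }L^2(\Omega)\quad\text{as }|\lambda|\to\infty,\ \lambda\in\Sigma.
\end{equation}
Fatou's lemma now gives $(b)$.

\subsection{Proof of $(d)$}
We may assume $\rho(p;\eps)<\infty$. Let
$$\mathcal T(\lambda)f:=(\lambda u,\nabla^2u,\nabla q),$$
where $(u,q)$ solves \eqref{res}. By restriction and extension by zero, we view $\mathcal T(\lambda)$ as an operator between $L^p$ spaces over $\R^n$. These spaces do not depend on $\eps$.

Estimate \eqref{Rb} says that $\{\mathcal T(\lambda):\lambda\in\Sigma\}$ is $\mathcal R$-bounded, with bound $C\rho(p;\eps)$. The map $\mathcal T$ is holomorphic in the interior of $\Sigma$, since it is bounded and its pairings with test fields are holomorphic. By Cauchy's formula on the circles $|\lambda-i\tau|=c|\tau|$, the set $\{\tau\frac{d}{d\tau}\mathcal T(i\tau):\tau\in\R\setminus\{0\}\}$ is also $\mathcal R$-bounded by $C\rho(p;\eps)$.

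Weis's theorem \cite{Weis} states that a symbol acting between UMD spaces and satisfying these two $\mathcal R$-bounds is a Fourier multiplier on $L^s(\R)$. Its norm is at most the sum of the bounds, times a constant depending only on $s$ and the spaces. For the solution of \eqref{evol}, extended by zero to $t<0$, the map $f\mapsto(\partial_tu,\nabla^2u,\nabla q)$ is the multiplier with symbol $\mathcal T(i\tau)$. This proves $(d)$ and finishes the proof of Theorem \ref{upper}. \qed

\section{Proof of Theorem \ref{lower}}

Let $T_1f:=f-\PP f$, and let $T_3f:=\nabla q$, where $q$ is the pressure in \eqref{res} with $\lambda=0$. Take $p=2$ in \eqref{ker}, \eqref{k2} and \eqref{k3}, and use \eqref{limit}. For $\kappa=1,3$ and $f$ vanishing outside $A_i$, this gives
\begin{equation}\label{Tk}
[T_\kappa f]_{2,A_j}\le C[f]_{2,A_i}\cdot\begin{cases}2^{(1-\alpha_\kappa)(j-i)},&j\ge i,\\ 4^{-(i-j)},&j\le i.\end{cases}
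\end{equation}

We first construct forces for which $T_\kappa f$ is known exactly. Fix $\kappa$, write $\alpha=\alpha_\kappa$ and $r=|x'|$, and let $Y$ be an eigenfunction of \eqref{eig} for $\Lambda_\kappa$. Set $Z(x'):=r^\alpha Y(x'/r)$.

\begin{lemma}\label{test}
Let $2\le b\le J$ be an integer and let $\chi\in C_c^\infty((r_b,r_1))$. There is a field $f$, vanishing outside $\Omega_{r_1}\setminus\Omega_{r_b}$, such that $T_\kappa f=\nabla(\chi(r)Z)$ and
\begin{equation}\label{fb}
|f|\le Cr^{\alpha-1}\Big(\omega_i|\chi|+\sum_{d=1}^3r^d|\chi^{(d)}|\Big)\quad\text{on }A_i,\quad1\le i<b,
\end{equation}
where $\omega_i:=2^{-i}+2^{-(b-i)}$.
\end{lemma}

\begin{proof}
Let $c_1=1$ and $c_3=1/12$, and define a flux in $\R^{n-1}$ by
$$Q:=-c_\kappa H^\kappa\Big(\chi\nabla Z+\frac{r^\alpha\chi'}{\alpha+n-3+2\kappa}\nabla_{\mathbb S}Y\Big).$$
We have $\dv(H^\kappa\nabla Z)=0$. So the first term contributes $-c_\kappa\alpha H^\kappa r^{\alpha-1}\chi'Y$ to $\dv Q$. By \eqref{eig}, the second term contributes the opposite amount. Hence $\dv Q=0$.

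Let $\Theta:=\vartheta((x_n-g_0)/h)$, where $\vartheta(y)=y$ if $\kappa=1$ and $\vartheta(y)=3y^2-2y^3$ if $\kappa=3$. Put
$$u:=\big(Q\,\partial_n\Theta,\,-Q\cdot\nabla_{x'}\Theta\big),\qquad q:=\chi Z,$$
both extended by zero to $\Omega$. Then $\dv u=0$ and $u\cdot\nabla\Theta=0$. On the boundary of the Lipschitz domain $\Omega_{r_1}\setminus\overline{\Omega_{r_b}}$, the field $u$ has zero normal trace if $\kappa=1$, and zero trace if $\kappa=3$. Thus $u\in L^2_\sigma$ in the first case and $u\in V$ in the second \cite[Chapter III]{Galdi}. Define
$$f:=u+\nabla q\quad(\kappa=1),\qquad f:=-\Delta u+\nabla q\quad(\kappa=3).$$
Then $T_\kappa f=\nabla q$.

Write $u=(u',u_n)$. We have $u'=Q/h$ for $\kappa=1$, and $-\partial_n^2u'=12Q/h^3$ for $\kappa=3$. In both cases the sum of this term and $\nabla_{x'}q$ is
$$\big(1-(H/h)^\kappa\big)\chi\nabla Z+O(r^\alpha|\chi'|),$$
and $|1-(H/h)^\kappa|\le C\omega_i$ on $A_i$. The other terms of $f$ are $u_n$ for $\kappa=1$, and $\Delta_{x'}u'$ and $\Delta u_n$ for $\kappa=3$. Since $|\nabla_{x'}^d\partial_n^e\Theta|\le Cr^{-d-2e}$ for $d+e\le3$, they are bounded by $Cr^\alpha\sum_{d=0}^3r^d|\chi^{(d)}|$. This proves \eqref{fb}.
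\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $\|T\|_{p\to p}$ be the supremum of $\|Tf\|_p/\|f\|_p$ over nonzero $f\in L^2\cap L^p$. We claim that
\begin{equation}\label{claim}
\|T_\kappa\|_{p\to p}\ge c\rho_\kappa(p;\eps).
\end{equation}
For $p<p_\kappa$ this is clear, since $T_\kappa$ fixes gradients of test functions. In the next two steps we take $b=J$ if $\eps>0$, and let $b\to\infty$ if $\eps=0$. In particular $b$ is large.

{\bf Step 1.} The case $p=p_\kappa$. Fix $\chi_0\in C_c^\infty((1/4,3/4))$ with $\chi_0=1$ on $[1/3,2/3]$. Apply Lemma \ref{test} with
$$\chi(r)=b\,\chi_0\big(b^{-1}\log_2(R/r)\big).$$
Then $r^d|\chi^{(d)}|\le C$ for $d=1,2,3$, and $\omega_i|\chi|\le Cb2^{-b/4}\le C$ on $A_i$. For this $p$, the $L^p(A_i)$ norms of $r^{\alpha-1}$ and of $\nabla Z$ are comparable to $1$. Therefore
$$\|f\|_p\le Cb^{1/p},\qquad\|T_\kappa f\|_p\ge cb^{1+1/p}.$$
So $\|T_\kappa\|_{p\to p}\ge cb$, which is \eqref{claim}.

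{\bf Step 2.} The case $p>p_\kappa$. Take $\chi=1$ on $[r_{b-1},r_2]$, with $r^d|\chi^{(d)}|\le C$ for $0\le d\le3$. Since $\omega_1,\omega_{b-1}\ge1/2$, \eqref{fb} gives $|f|\le C\omega_ir_i^{\alpha-1}$ on $A_i$.

Let $2\le L<b/2$ be an integer and put $j=b-L$. Split $f=f^{\rm out}+f^{\rm in}$, where $f^{\rm in}=f\mathbf 1_{\Omega_{r_L}}$. By \eqref{Tk},
$$[T_\kappa f^{\rm in}]_{2,A_j}\le Cr_j^{\alpha-1}\Big(\sum_{i=L}^j\omega_i+\sum_{i=j+1}^{b-1}2^{-(i-j)}\omega_i\Big)\le CL2^{-L}r_j^{\alpha-1}.$$
On the other hand, $[T_\kappa f]_{2,A_j}=[\nabla Z]_{2,A_j}\ge cr_j^{\alpha-1}$. We fix a universal $L$ so large that $[T_\kappa f^{\rm out}]_{2,A_j}\ge\frac c2r_j^{\alpha-1}$. Then $|f^{\rm out}|\le C$. Since $p>2$,
$$\|T_\kappa f^{\rm out}\|_p\ge c\,r_j^{\alpha-1}|A_j|^{1/p}\ge c\,2^{b\nu_\kappa(p)}.$$
This completes the proof of \eqref{claim}.

{\bf Step 3.} The four constants. The lower bound for $(a)$ is \eqref{claim} with $\kappa=3$. Next, $\|\PP\|_{p\to p}\ge1$ implies $\|T_1\|_{p\to p}\le2\|\PP\|_{p\to p}$. By self-adjointness, $\|\PP\|_{p\to p}=\|\PP\|_{p'\to p'}$. So \eqref{claim} with $\kappa=1$ gives the lower bound for $(b)$. The constant in $(c)$ dominates those in $(a)$ and $(b)$, by the choice $\lambda=0$ and by \eqref{limit}.

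Finally, suppose that $(d)$ holds with a constant $C_*$ in place of $C\rho(p;\eps)$. Let $f_0$ and $\phi$ be test fields in $\Omega$, and use forces of the form $\zeta(t)f_0(x)$. By translation invariance in time, the continuous function $\tau\mapsto\int_\Omega\mathcal T(i\tau)f_0\cdot\phi$ is a multiplier on $L^s(\R)$ of norm at most $C_*\|f_0\|_p\|\phi\|_{p'}$. The supremum of a scalar multiplier does not exceed its norm. Hence $\|\mathcal T(i\tau)\|_{p\to p}\le C_*$ for every $\tau\in\R$. Taking $\tau=0$ and letting $\tau\to\infty$, we obtain $C_*\ge c\rho(p;\eps)$.
\end{proof}

\begin{remark}
Step 2 shows that for $p>p_\kappa$ the rate in \eqref{claim} is already attained by uniformly bounded forces that vanish in a fixed neighborhood of the contact point.
\end{remark}

\section{Appendix: The proof of Lemma \ref{local}}

For small $c_0$, the ball $B_t(z)$ meets at most one wall, and $h\asymp h(z)$ in $\Omega\cap B_t(z)$. We treat the case in which some $z_0\in\partial\Omega$ satisfies $|z-z_0|<t/8$. Otherwise the same argument applies in $B_{t/8}(z)$, with balls in place of half balls and without flattening.

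{\bf Step 1.} Flattening. Move $z_0$ to the origin, rotate, and take $3t/4$ as the unit of length. The parameter becomes $\mu=(3t/4)^2\lambda$, and $t^2M\asymp1+|\mu|$. The wall becomes a graph $x_n=g(x')$ with $\|g\|_{C^3}\le Cc_0$. Set
$$y=(x',x_n-g(x')),\qquad v=(u',u_n-\nabla g\cdot u').$$
In the unit half ball $B_1^+$ we have $\dv_yv=0$, and $v=0$ on $\{y_n=0\}$. Moreover,
$$|\mu v-\Delta_yv+\nabla_yq|\le C|f|+Cc_0\big(|v|+|\nabla v|+|\nabla^2v|+|\nabla q|\big).$$
For $1/2\le\varrho\le1$, define the finite quantity
$$X(\varrho):=\big\|\big((1+|\mu|)v,\nabla v,\nabla^2v,\nabla q\big)\big\|_{L^p(B_\varrho^+)}.$$

{\bf Step 2.} Localization. Let $1/2\le\varrho_1<\varrho_2\le1$. Take a cutoff $\zeta\in C_c^\infty(B_{\varrho_2})$ with $\zeta=1$ on $B_{\varrho_1}$ and $|\nabla^d\zeta|\le C(\varrho_2-\varrho_1)^{-d}$ for $d\le2$. The function $v\cdot\nabla\zeta$ belongs to $W_0^{1,p}(B^+_{\varrho_2})$ and has mean zero.

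Fix $1<p_0<p$ with $1/p_0\le1/p+1/n$. On functions of mean zero, the Bogovski\u\i\ operator $\mathcal B$ of $B_{\varrho_2}^+$ is a right inverse of the divergence. It maps $W_0^{1,p}$ to $W_0^{2,p}$ and $L^{p_0}$ to $W_0^{1,p_0}\subset L^p$, with norms uniform in $\varrho_2$ \cite[Section III.3]{Galdi}. Let $q_0$ be the mean of $q$ over $B^+_{\varrho_2}$, and put
$$w=\zeta v-\mathcal B(v\cdot\nabla\zeta),\qquad\phi=\zeta(q-q_0).$$
Extend both by zero to a fixed smooth bounded domain $U$ with $B_1^+\subset U\subset\R^n_+$, and apply \eqref{fixed}. With all norms taken over $B_{\varrho_2}^+$, we obtain
\begin{equation}\label{app}
X(\varrho_1)\le C\|f\|_{L^p}+Cc_0X(\varrho_2)+\frac{C}{(\varrho_2-\varrho_1)^2}\big(\|v\|_{W^{1,p}}+\|\mu v\|_{L^{p_0}}+\|q-q_0\|_{L^p}\big).
\end{equation}
Here $C$ does not depend on $c_0$.

{\bf Step 3.} Absorption. Before flattening, the equation reads $\nabla q=f+\Delta u-\mu u$. Ne\v cas's inequality and the embedding $L^{p_0}\subset W^{-1,p}$ therefore give
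$$\|q-q_0\|_{L^p}\le C\big(\|f\|_{L^p}+\|v\|_{W^{1,p}}+\|\mu v\|_{L^{p_0}}\big).$$
By the Gagliardo--Nirenberg and H\"older inequalities, there is $k=k(n,p)$ such that for $0<\delta<1$,
$$\|v\|_{W^{1,p}}+\|\mu v\|_{L^{p_0}}\le\delta X(\varrho_2)+C\delta^{-k}\|(1+|\mu|)v\|_{L^1}.$$
Choose $c_0$ small, and let $\delta$ be a small multiple of $(\varrho_2-\varrho_1)^2$. Then \eqref{app} becomes
$$X(\varrho_1)\le\frac12X(\varrho_2)+\frac{C}{(\varrho_2-\varrho_1)^{2k+2}}\Big(\|f\|_{L^p(B_1^+)}+\|(1+|\mu|)v\|_{L^1(B_1^+)}\Big).$$
The standard absorption lemma \cite[Chapter V, Lemma 3.1]{Gia} yields
$$X(1/2)\le C\Big(\|f\|_{L^p(B_1^+)}+\|(1+|\mu|)v\|_{L^1(B_1^+)}\Big).$$
In the original variables, $B_{1/2}^+$ contains $\Omega\cap B_{t/16}(z)$ and $B_1^+$ is contained in $\Omega\cap B_t(z)$. This proves Lemma \ref{local}. \qed

\end{document}
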